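\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RH}{H_{\mathbb{R}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Falg}{F^{\rm alg}}
\newcommand{\op}{{\rm op}}
\newcommand{\minotimes}{\otimes_{\rm min}}

\title[Concatenation and the Akemann-Ostrand property]{Concatenation, nuclearity and the Akemann-Ostrand property of $q$-Gaussian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caspers, Isono and Wasilewski proved that the $q$-Gaussian algebra $\Gamma_q(\RH)$ of a finite dimensional real Hilbert space has condition AO$^+$ when $|q| \leqslant \dim(\RH)^{-1/2}$. We give a short proof, valid for all $-1<q<1$. We write down completely positive approximations of the $q$-Toeplitz algebra in terms of concatenation of words. The lower bound needed to normalize them follows from the antipode identity of the tensor algebra. This gives nuclearity of the $q$-Toeplitz algebra, first obtained by Kuzmin, and AO$^+$ follows by an argument of Shlyakhtenko.
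\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the Akemann-Ostrand property of $q$-Gaussian algebras from a few identities for the concatenation of words in the $q$-Fock space. The $q$-Gaussian algebras $\Gamma_q(\RH)$ of Bo\.zejko and Speicher \cite{BS91}, \cite{BKS} are deformations of the free group factors. The Akemann-Ostrand property, in the form AO$^+$ of \cite{Iso15}, asks that the left and right actions of a dense locally reflexive C$^\ast$-subalgebra combine, up to compact operators, into a completely positive map on the minimal tensor product. It is a standard hypothesis in theorems on strong solidity. As in \cite{CIW}, we take $-1<q<1$ and $\dim(\RH)<\infty$.

\vspace{0.3cm}

Shlyakhtenko \cite{Shl} observed that the Akemann-Ostrand property follows from nuclearity of the $q$-Toeplitz algebra $\cT$, the C$^\ast$-algebra generated by the creation operators. He applied this for $|q|<\sqrt2-1$, where nuclearity was available from \cite{JSW}, \cite{DN}. Caspers, Isono and Wasilewski \cite[Theorem C]{CIW} reached the range $|q| \leqslant \dim(\RH)^{-1/2}$ without nuclearity. They use the derivation of the Ornstein-Uhlenbeck semi-group, Schatten class estimates obtained from triple products of Wick words, and a compactness theorem for the normalized derivation.

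Two later lines of work cover all $q$. Kuzmin \cite{Kuz} showed that $\cT$ is isomorphic to the Cuntz-Toeplitz algebra, so that Shlyakhtenko's argument always applies \cite[Remark 4.5]{BCKW}. In his proof, nuclearity comes from an approximately inner flip on the gauge invariant part of $\cT$ modulo the compacts. That step builds on the estimates of Dykema and Nica \cite{DN} and the embedding theorem of Kennedy and Nica \cite{KN}, and the isomorphism then needs classification theory. Secondly, Ding and Peterson \cite{DP}, Ding and Yang \cite{DY} and Isono \cite{Iso26} obtained biexactness and Akemann-Ostrand type results, including relative versions in infinite dimensions. They work with the malleable deformation and with bimodule estimates that go back to Avsec \cite{Avs}.

\vspace{0.3cm}

The proof given here keeps Shlyakhtenko's observation and uses none of the other results above. Let $m(v \otimes w) = vw$ be concatenation of words in the $q$-Fock space and let $N$ be the number operator. Everything rests on the following estimate.

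\vspace{0.3cm}

\noindent {\bf Theorem A.} There are constants $C, D \geqslant 1$, depending only on $q$, such that
\[
D^{-1}(1-s^N) \leqslant (1-s)\, m (s^N \otimes 1) m^\ast \leqslant C, \qquad \tfrac12 \leqslant s<1.
\]

\vspace{0.3cm}

The middle term is a weighted average over all ways of cutting a word in two and joining the pieces again. For $q=0$ it equals $1-s^{N+1}$. Averages of this kind are familiar from the amenability of boundary actions of free groups \cite[Chapter 5]{BO} and of free quantum groups \cite{VV}. The upper bound follows from an inequality of Bo\.zejko \cite{Boz}, and the point is the lower bound. To prove it we use that the identity operator has an explicit inverse for the convolution $X \star Y = m(X \otimes Y)m^\ast$, namely the antipode. In degree $n$ the antipode has norm $|q|^{n(n-1)/2}$, which beats every exponential whatever the value of $q$. Decay of this order also drives the construction of conjugate variables by Miyagawa and Speicher \cite{MS}.

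Theorem A allows us to normalize a family of explicit completely positive maps into $\cT$. These converge to the identity, and we get the following.

\vspace{0.3cm}

\noindent {\bf Theorem B.} The $q$-Toeplitz algebra $\cT$ is nuclear for every $-1<q<1$.

\vspace{0.3cm}

\noindent {\bf Theorem C.} Condition AO$^+$ holds for $\Gamma_q(\RH)$ whenever $-1<q<1$ and $\dim(\RH)<\infty$.

\vspace{0.3cm}

Theorem C contains \cite[Theorem C]{CIW}. As explained above, the statements of Theorems B and C are known consequences of \cite{Kuz} and \cite{Shl}. Our contribution is the lower bound in Theorem A and the resulting direct proof. We do not recover Kuzmin's isomorphism. Apart from the construction of $\Gamma_q(\RH)$, we quote only three textbook facts about general nuclear C$^\ast$-algebras.

\vspace{0.3cm}

Section \ref{Sect=Prelim} collects this background. Section \ref{Sect=Conv} introduces the convolution and proves Theorem A. Section \ref{Sect=AO} constructs the approximating maps and proves Theorems B and C.

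\section{Preliminaries}\label{Sect=Prelim}

\subsection{Conventions and notation}
Inner products are linear in the first variable, and $0^0=1$. We abbreviate unital, respectively contractive, completely positive to ucp and ccp. We fix $-1<q<1$ and a finite dimensional real Hilbert space $\RH$, whose complexification is $H$. Elementary tensors in $H^{\otimes n}$ are written as words $h_1 \cdots h_n$, and $\Omega$ is the empty word.

\subsection{The $q$-Fock space}
The facts in this subsection are from \cite{BS91}, \cite{BS94}, \cite{BKS}. The formula
\[
\langle h_1 \cdots h_n, k_1 \cdots k_n \rangle = \sum_{\pi \in S_n} q^{{\rm inv}(\pi)} \prod_{i=1}^n \langle h_{\pi(i)}, k_i \rangle,
\]
where ${\rm inv}$ counts inversions, defines a positive definite inner product on $H^{\otimes n}$. Call the resulting Hilbert space $F_n$. The {\bf $q$-Fock space} is $F = \bigoplus_{n \geqslant 0} F_n$, and $\Falg$ is the algebraic direct sum. Let $P_n$ be the projection onto $F_n$ and put $N = \sum_n n P_n$. The reversal
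\[
U(h_1 \cdots h_n) = h_n \cdots h_1
\]
is a self-adjoint unitary, because ${\rm inv}$ is invariant under conjugation by the order reversing permutation.

For $h \in H$ the creation operators $l(h) w = hw$ and $r(h) w = wh$ are bounded, $r(h) = U l(h) U$, and
\begin{equation}\label{Eqn=Ann}
l(h)^\ast (h_1 \cdots h_n) = \sum_{i=1}^n q^{i-1} \langle h_i, h \rangle \, h_1 \cdots h_{i-1} h_{i+1} \cdots h_n.
\end{equation}
We set
\[
\cT = {\rm C}^\ast(1, l(h) : h \in H), \qquad A = {\rm C}^\ast(1, l(h)+l(h)^\ast : h \in \RH) \subseteq \cT.
\]
Then $\cT$ is the {\bf $q$-Toeplitz algebra} and $\Gamma_q(\RH) = A''$ is the {\bf $q$-Gaussian algebra}. The vector $\Omega$ is cyclic, separating and tracial for $\Gamma_q(\RH)$, so that $F = L_2(\Gamma_q(\RH))$. Writing $b^{\op}$ for right multiplication by $b$, we have $(l(h)+l(h)^\ast)^{\op} = r(h)+r(h)^\ast$ for $h \in \RH$. Thus $A^{\op} \subseteq U \cT U$.

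\subsection{Nuclear C$^\ast$-algebras}
A C$^\ast$-algebra $B$ is {\bf nuclear} if its identity map is a point-norm limit of compositions of ccp maps $B \to M_k(\mathbb{C}) \to B$. By tensoring such maps, the minimal tensor product of two nuclear C$^\ast$-algebras is nuclear. For a unital nuclear $B$ we use the following.
\begin{enumerate}
\item[(N1)] The maximal and minimal tensor products of $B$ with any C$^\ast$-algebra agree \cite[Theorem 3.8.7]{BO}.
\item[(N2)] If $B$ is separable, then every ucp map from $B$ to a quotient $E/J$ of a unital C$^\ast$-algebra $E$ lifts to a ucp map $B \to E$ (Choi-Effros, see \cite[Theorem C.3]{BO}).
\item[(N3)] Every C$^\ast$-subalgebra of $B$ is locally reflexive (\cite{EH}, see also \cite[Chapter 9]{BO}).
\end{enumerate}

\section{Concatenation, convolution and the antipode}\label{Sect=Conv}

In this section we prove Theorem A. Operators are considered on $\Falg$ and its algebraic tensor powers. Those that are bounded are identified with their continuous extensions.

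\subsection{Concatenation}
Define $m \colon \Falg \otimes \Falg \to \Falg$ by $m(v \otimes w) = vw$. It maps the finite dimensional Hilbert space $\bigoplus_{a+b=n} F_a \otimes F_b$ to $F_n$, and we take its adjoint $m^\ast$ degree by degree. Let $l = l(h)$ with $h \in H$. From the definition of $l$ and from \eqref{Eqn=Ann},
\begin{equation}\label{Eqn=Leibniz}
l\, m = m (l \otimes 1), \qquad l^\ast m = m (l^\ast \otimes 1 + q^N \otimes l^\ast).
\end{equation}
The adjoint of the second identity is
\begin{equation}\label{Eqn=Coproduct}
m^\ast l = (l \otimes 1 + q^N \otimes l)\, m^\ast.
\end{equation}
The next lemma is a form of Bo\.zejko's inequality \cite{Boz}. We include its proof.

\begin{lem}\label{Lem=Upper}
Put $C = \prod_{k \geqslant 1} (1-|q|^k)^{-1}$. Then $m(P_a \otimes P_b)m^\ast \leqslant C P_{a+b}$ for all $a,b \geqslant 0$. Consequently, for every square summable sequence $f$,
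\begin{equation}\label{Eqn=Upper}
\Vert m (f(N) \otimes 1) \Vert^2 \leqslant C \sum_{a \geqslant 0} |f(a)|^2.
\end{equation}
\end{lem}
\begin{proof}
Let $n=a+b$. Starting from $m^\ast \Omega = \Omega \otimes \Omega$ and iterating \eqref{Eqn=Coproduct}, we find
\[
m(P_a \otimes P_b)m^\ast (h_1 \cdots h_n) = \sum_{I = \{i_1 < \dots < i_a\} \subseteq \{1, \dots, n\}} q^{\sum_k (i_k-k)} \, h_I h_{I^c},
\]
where $h_I$ is the subword with positions in $I$. This operator on $F_n$ is positive, so its norm is an eigenvalue. Permutations of the letters are isometric for the undeformed norm of $H^{\otimes n}$, so each eigenvalue is at most $\sum_I |q|^{\sum_k (i_k-k)}$. The non-decreasing sequences $(i_k-k)_k$ give distinct integer partitions for distinct $I$. Hence this sum is bounded by the generating function of partitions at $|q|$, which is $C$.

For \eqref{Eqn=Upper}, note that $m(|f|^2(N) \otimes 1)m^\ast$ preserves each $F_n$ and acts there as $\sum_{a \leqslant n} |f(a)|^2\, m(P_a \otimes P_{n-a})m^\ast$.
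\end{proof}

\subsection{Convolution}
Let $\cG = \prod_{n \geqslant 0} B(F_n)$ be the space of all degree preserving linear maps on $\Falg$, bounded or not. Adjoints and inequalities in $\cG$ are understood in each degree separately.

\begin{dfn}
The {\bf convolution} of $X,Y \in \cG$ is $X \star Y = m(X \otimes Y)m^\ast \in \cG$. The {\bf antipode} is the self-adjoint element
\[
S = \sum_{n \geqslant 0} (-1)^n q^{n(n-1)/2}\, U P_n \in \cG.
\]
\end{dfn}

Since concatenation is associative with unit $\Omega$, convolution is associative with unit $P_0$. The identity operator $1$ is not the unit. Clearly $X \star Y \geqslant 0$ if $X,Y \geqslant 0$, so convolution by a positive element preserves inequalities. Lengths add under concatenation and $U(vw) = (Uw)(Uv)$, which gives, for $s>0$,
\begin{equation}\label{Eqn=Rules}
s^N (X \star Y) = (s^N X) \star (s^N Y), \qquad U(X \star Y)U = (UYU) \star (UXU).
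\end{equation}

The following identity is well known in algebra, where it says that $S$ is the antipode of the braided tensor Hopf algebra; see \cite[Chapter 10]{Maj}.

\begin{lem}\label{Lem=Antipode}
We have $S \star 1 = 1 \star S = P_0$.
\end{lem}
\begin{proof}
Let $l = l(h)$ and $r = r(h)$. The definition of $S$ gives $S l = - r q^N S$. By \eqref{Eqn=Coproduct},
\[
(S \star 1)\, l = m (Sl \otimes 1 + S q^N \otimes l) m^\ast = m (1 \otimes l - r \otimes 1)(q^N S \otimes 1) m^\ast.
\]
This is zero because $v(hw) = (vh)w$. So $S \star 1$ kills every non-empty word. It fixes $\Omega$, hence $S \star 1 = P_0$. Conjugating by $U$ gives $1 \star S = P_0$.
\end{proof}

\subsection{The lower bound}
We can now prove Theorem A.

\begin{thm}\label{Thm=Lower}
Put $D = C \sum_{j \geqslant 1} j\, 2^j |q|^{j(j-1)/2}$, so that $1 \leqslant D < \infty$. For $\frac12 \leqslant s<1$,
\[
D^{-1}(1-s^N) \leqslant (1-s)\, (s^N \star 1) \leqslant C.
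\]
\end{thm}
\begin{proof}
The upper bound is \eqref{Eqn=Upper} with $f(a) = s^{a/2}$. By Lemma \ref{Lem=Antipode} and \eqref{Eqn=Rules} we have $s^N \star (s^N S) = P_0$ and $S \star 1 = P_0$. Therefore
\begin{equation}\label{Eqn=Resolvent}
1 - s^N = s^N \star \big( (s^N-1) S \big) \star 1.
\end{equation}
The middle factor is self-adjoint. Its norm on $F_j$ is at most $(1-s)\, j\, |q|^{j(j-1)/2}$, since $1-s^j \leqslant (1-s)j$. Moreover, by Lemma \ref{Lem=Upper},
\[
s^N \star P_j = \sum_{a \geqslant 0} s^a\, (P_a \star P_j) \leqslant C \sum_{a \geqslant 0} s^a P_{a+j} \leqslant C\, 2^j s^N.
\]
It follows that
\[
s^N \star \big( (s^N-1) S \big) \leqslant (1-s) \sum_{j \geqslant 1} j\, |q|^{j(j-1)/2}\, (s^N \star P_j) \leqslant D (1-s)\, s^N,
\]
where the sum is finite in each degree. Convolve on the right by $1$ and use \eqref{Eqn=Resolvent}.
\end{proof}

\section{Nuclearity and the Akemann-Ostrand property}\label{Sect=AO}

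We use Theorem \ref{Thm=Lower} to approximate the identity of $\cT$ through matrix algebras, and then deduce AO$^+$.

\subsection{Completely positive approximations}
For $\frac12 \leqslant s<1$ write $t = \sqrt{s}$ and
\[
m_s = \sqrt{1-s}\; m (t^N \otimes 1) \colon F \otimes F \to F.
\]
By \eqref{Eqn=Upper}, $\Vert m_s \Vert^2 \leqslant C$. Define a completely positive map on $B(F)$ by
\[
\Phi_s(x) = m_s (x \otimes 1) m_s^\ast + t^N x\, t^N.
\]
Put $z_s = \Phi_s(1) = (1-s)(s^N \star 1) + s^N$. Theorem \ref{Thm=Lower} gives
\begin{equation}\label{Eqn=z}
D^{-1} \leqslant z_s \leqslant C+1.
\end{equation}
Let $E_n = P_0 + \dots + P_n$, a projection of finite rank.

\begin{lem}\label{Lem=Range}
For $x \in B(F)$ we have $\Phi_s(x) = \lim_n \Phi_s(E_n x E_n)$ in norm, and $\Phi_s(x) \in \cT$.
\end{lem}
\begin{proof}
The first claim holds because $\Vert m_s((1-E_n) \otimes 1) \Vert^2 \leqslant C s^{n+1}$ by \eqref{Eqn=Upper}, and $\Vert t^N (1-E_n) \Vert^2 \leqslant s^{n+1}$. For the second it then suffices to show that $m(y \otimes 1)m^\ast$ and $y$ lie in $\cT$ whenever $y \in E_n B(F) E_n$.

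Such a $y$ is a linear combination of operators $e_{v,w} = \langle \,\cdot\,, w \rangle v$ with $v,w$ words. The operator $l(v) = m(v \otimes \,\cdot\,)$ is a product of creation operators, so
\[
m (e_{v,w} \otimes 1) m^\ast = l(v) l(w)^\ast \in \cT.
\]
In particular $(SP_j) \star 1 \in \cT$ for each $j$. This operator has norm at most $C|q|^{j(j-1)/2}$ by \eqref{Eqn=Upper}. Summing over $j$ gives $P_0 = S \star 1 \in \cT$. Hence also $e_{v,w} = l(v) P_0\, l(w)^\ast \in \cT$.
\end{proof}

\begin{lem}\label{Lem=Approx}
For $x \in \cT$ we have $\Vert \Phi_s(x) - x z_s \Vert \to 0$ as $s \to 1$.
\end{lem}
\begin{proof}
Since $\Phi_s(x) - x z_s = (m_s (x \otimes 1) - x m_s) m_s^\ast + (t^N x - x t^N) t^N$, it suffices to show that
\begin{equation}\label{Eqn=Intertwine}
\Vert m_s (x \otimes 1) - x m_s \Vert \to 0, \qquad \Vert t^N x - x t^N \Vert \to 0.
\end{equation}
As $m_s$ and $t^N$ are uniformly bounded, the operators $x$ satisfying \eqref{Eqn=Intertwine} form a norm closed unital algebra. So we need only consider $l = l(h)$ and $l^\ast$. We have $t^N l = t\, l\, t^N$ and $l^\ast t^N = t\, t^N l^\ast$, which gives the second limit. Combining these relations with \eqref{Eqn=Leibniz} yields
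\[
m_s (l \otimes 1) = t\, l\, m_s, \qquad l^\ast m_s = t\, m_s (l^\ast \otimes 1) + \sqrt{1-s}\; m \big( (qt)^N \otimes l^\ast \big).
\]
By \eqref{Eqn=Upper} the last term has norm at most $\Vert l \Vert \sqrt{C(1-s)/(1-q^2)}$. This gives the first limit.
\end{proof}

\begin{thm}\label{Thm=Nuclear}
The C$^\ast$-algebra $\cT$ is nuclear.
\end{thm}
\begin{proof}
By \eqref{Eqn=z} and Lemma \ref{Lem=Range}, $z_s$ is a positive invertible element of $\cT$ and
\[
\Psi_s(x) = z_s^{-1/2}\, \Phi_s(x)\, z_s^{-1/2}
\]
defines a ucp map $B(F) \to \cT$. Let $x \in \cT$. Lemma \ref{Lem=Approx}, applied to $x$ and $x^\ast$, shows that $\Vert [z_s,x] \Vert \to 0$ as $s \to 1$. Approximating $\lambda^{-1/2}$ uniformly by polynomials on $[D^{-1}, C+1]$, we get $\Vert [z_s^{-1/2},x] \Vert \to 0$. Hence
\[
\Psi_s(x) - x = z_s^{-1/2} (\Phi_s(x) - x z_s) z_s^{-1/2} + [z_s^{-1/2}, x]\, z_s^{1/2} \to 0
\]
in norm. The map $x \mapsto \Psi_s(E_n x E_n)$ is a composition of ccp maps through the matrix algebra $E_n B(F) E_n$. Given a finite subset of $\cT$, choose first $s$ close to $1$ and then, by Lemma \ref{Lem=Range}, $n$ large. This makes the map as close to the identity on that subset as we wish.
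\end{proof}

\subsection{Condition AO$^+$}
We use the same definition as \cite{CIW}, which originates in \cite{Iso15}.

\begin{dfn}
A finite von Neumann algebra $M$ satisfies {\bf AO$^+$} if there are a unital, $\sigma$-weakly dense, locally reflexive C$^\ast$-subalgebra $B \subseteq M$ and a ucp map $\theta$ from $B \minotimes B^{\op}$ to the bounded operators on $L_2(M)$ for which all differences $\theta(a \otimes b^{\op}) - a b^{\op}$, $a,b \in B$, are compact.
\end{dfn}

The remaining step is Shlyakhtenko's argument from \cite{Shl}.

\begin{thm}\label{Thm=AO}
The algebra $\Gamma_q(\RH)$ satisfies AO$^+$, with $B=A$.
\end{thm}
\begin{proof}
Since $A \subseteq \cT$, it is locally reflexive by Theorem \ref{Thm=Nuclear} and (N3). For $h,k \in H$, formula \eqref{Eqn=Ann} gives
\[
[l(h), r(k)] = 0, \qquad [l(h)^\ast, r(k)] = \langle k,h \rangle\, q^N,
\]
and $q^N$ is compact because $\dim(H)<\infty$. So the images of $\cT$ and $U \cT U$ in the Calkin algebra of $F$ commute. By (N1), multiplication defines a unital $\ast$-homomorphism from $\cT \minotimes U \cT U$ to the Calkin algebra. Its domain is separable and nuclear, so by (N2) it has a ucp lift to $B(F)$. The restriction of this lift to $A \minotimes A^{\op} \subseteq \cT \minotimes U \cT U$ is the required map $\theta$.
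\end{proof}

This completes the proofs of Theorems B and C. We end with a comment on infinite dimensions, which is not needed above.

\begin{rmk}
Theorem \ref{Thm=Nuclear} extends to infinite dimensional $H$. Let $H_0 \subseteq H$ be finite dimensional and put $V = \bigcap_{h \in H_0} \ker l(h)^\ast$. By \eqref{Eqn=Leibniz}, for words $v,w$ over $H_0$ and $\xi,\eta \in V$,
\[
\langle v\xi, w\eta \rangle = \langle (l(w)^\ast v)\xi, \eta \rangle = \langle v,w \rangle \langle \xi,\eta \rangle.
\]
So concatenation is an isometry $F(H_0) \otimes V \to F(H)$. It is onto by induction on the degree, since $V \cap F_n$ is the orthogonal complement of $l(H_0)F_{n-1}$ in $F_n$. It intertwines $l(h) \otimes 1$ with $l(h)$ for $h \in H_0$. Thus $\cT$ is the closure of a directed union of nuclear C$^\ast$-algebras, and so is nuclear.

For separable infinite dimensional $\RH$ the condition $|q| \leqslant \dim(\RH)^{-1/2}$ reads $q=0$. Then $q^N = P_0$ is still compact and the proof of Theorem \ref{Thm=AO} applies unchanged. For $q \neq 0$ in infinite dimensions the Akemann-Ostrand property with respect to $A$ fails \cite{BCKW}.
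\end{rmk}

\end{document}
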